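\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\wC}{\widehat C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}

\title{Curves with quantized areas on K3 surfaces\\ and a refinement of the Yau--Zaslow formula}
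\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a very general polarized K3 surface among those on which the imaginary part of the holomorphic $2$-form has integer periods. We count the curves in the primitive class for which every cycle of the normalization bounds an integer area. In each genus these curves are finite in number and have positive multiplicities. Their generating function is an explicit infinite product, a twisted $\chi_y$-genus of the Hilbert schemes of points. It contains the formulas of Yau--Zaslow, Katz--Klemm--Vafa and Bryan--Leung as specializations.
\end{abstract}

\medskip
{\bf MSC-2020 classification:} Primary 14N10, Secondary 14J28, 14H40, 53D50

\section{Introduction}

The refined invariants of \cite{BG,GS} replace numbers of curves by Laurent polynomials, defined by tropical multiplicities or by $\chi_y$-genera. A basic problem is to find the curves that these polynomials count. G.~Mikhalkin \cite{Mi} solved it for rational curves in toric surfaces. He used the area given by the holomorphic symplectic form $dz_1\wedge dz_2/(z_1z_2)$. For a separating real curve that meets the toric boundary in real points only, the area enclosed by the real part is a half-integer multiple of $\pi^2$, and this {\it quantum index} is the exponent of the refined variable. I.~Itenberg and E.~Shustin \cite{IS} carried this enumeration over to genus one and two, and explained why their method goes no further. These counts involve signs and point constraints.

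In this paper the quantization of areas is used as the constraint. We work on a K3 surface $X$, the compact simply connected counterpart of the symplectic torus, with a holomorphic symplectic form $\sigma$ such that $\omega=\Ima\sigma$ has integer periods. A complex curve $C\subset X$ is called {\it quantized} if every closed loop on its normalization bounds in $X$ an integer $\omega$-area. Curves of geometric genus $g$ depend on $2g$ real parameters, and this imposes $2g$ real conditions.

Our main result solves this enumerative problem in all genera. Let $L$ be a primitive polarization with $L^2=2p-2$, and put $[\omega]^2=2m$. Under a genericity assumption on $(X,L)$, the system $|L|$ contains finitely many quantized curves. They have positive multiplicities, and the resulting number $N_{p,g}(m)$ of quantized curves of genus $g$ is given by
\begin{equation}\label{e-main}
\sum_{g=0}^pN_{p,g}(m)\,t^g=[q^p]\ \prod_{n\ge1}\frac1{(1-q^n)^{24}}\left(1-\frac{t\,q^n}{(1-q^n)^2}\right)^{-(mn^2+2)} ,
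\end{equation}
where $[q^p]$ denotes the coefficient of $q^p$. For $t=y-2+y^{-1}$, the right-hand side is the $\chi_y$-genus of the Hilbert scheme of $p$ points with values in a line bundle, computed by L.~G\"ottsche \cite{Go}. Thus this refined invariant counts actual curves, without signs, and the refined variable records their genus. The precise statements are Theorems \ref{t-pos} and \ref{t-main}. Theorem \ref{t-level} adds that, for large multiples of $\sigma$, almost the whole count comes from nodal curves of multiplicity one.

Formula \eqref{e-main} ties together three known formulas. For $t=0$ it is the Yau--Zaslow formula \cite{YZ,Be}. Its coefficients are polynomials in $m$, whose values at $m=0$ are, up to sign, the Katz--Klemm--Vafa numbers \cite{KKV}. Their leading terms in $m$ are given by the Bryan--Leung numbers of curves of genus $g$ through $g$ points \cite{BL}.

The proof has four steps:
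\begin{itemize}
\item[(1)] the areas define, after a regularization, a continuous section of the relative Jacobian, and quantized curves account for its intersections with certain algebraic cycles $K_0,\dots,K_p$;
\item[(2)] the local intersection numbers have a fixed sign, as one sees by perturbing the areas with closed $1$-forms;
\item[(3)] a weighted sum of the $K_h$ is the cycle of the Fourier--Mukai transform of the differential forms on the compactified Jacobian;
\item[(4)] the Riemann--Roch theorem turns the total intersection number into a $\chi_y$-genus.
\end{itemize}

Several ingredients are borrowed. For the symplectic form $\omega$, our constraint is the Bohr--Sommerfeld condition. That Bohr--Sommerfeld fibres of a Lagrangian fibration should be counted by a Riemann--Roch number is a classical principle; see \cite{An,HKY} for fibrations without singular fibres, and \cite{Ty,FFY} for K3 surfaces and singular fibres. The coefficient of $t^p$ in \eqref{e-main} is an instance of it. Our subject is the refinement by all the Severi strata. Areas serve as coordinates on spaces of curves in \cite{Hi,KO}, and a toric analogue of quantized curves, the exact polynomials, is studied in \cite{GM}. Step (3) rests on a theorem of D.~Arinkin \cite{Ar}. The Fourier--Mukai transforms of differential forms, and the relation of their supports to discriminant strata, were studied by D.~Maulik, J.~Shen and Q.~Yin \cite{MSY}.

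Two limitations should be stated. We count complex curves, so the question of \cite{IS} on real curves of genus $g\ge3$ is not answered here. Also, we do not prove that all quantized curves on a general such surface are nodal, which is why multiplicities are needed.

Section \ref{s-prep} collects preliminary facts. In Section \ref{s-inv} we define the multiplicities and state the results. They are proved in Sections \ref{s-pos}, \ref{s-formula} and \ref{s-level}.

\section{Preparation}\label{s-prep}

\subsection{Curves in a primitive linear system}\label{s-curves}

Let $X$ be a complex K3 surface and $L$ a primitive ample line bundle with $L^2=2p-2$, $p\ge2$. Put $B=|L|\simeq\PP^p$. We write $C_b$ for the curve given by $b\in B$, and $\wC_b$ for its normalization. Let $V_g\subset B$ be the locus of curves of geometric genus $g$. Its closure lies in $V_0\cup\dots\cup V_g$. We assume throughout:
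\begin{itemize}
\item[(G)] all the curves $C_b$ are integral, and nodal curves are dense in each $V_g$;
\item[(I)] $\sigma$ is a non-zero holomorphic $2$-form on $X$, and $\omega=\Ima\sigma$ has an integral cohomology class.
\end{itemize}
Smooth curves are regarded as nodal. We have $[\omega]\cdot L=0$ and $[\omega]^2=2m$ with an integer $m\ge1$.

\begin{example}
Such triples $(X,L,\sigma)$ exist for all $p$ and $m$. By \cite[Corollary 1.2]{Ch}, condition (G) holds for a very general $(X,L)$. Fix a vector $M\perp L$ with $M^2=2m$ in the K3 lattice. The periods $x+iM$, where $x$ is real, orthogonal to $L$ and $M$, and $x^2=2m$, form a totally real submanifold of dimension $19$ in the $19$-dimensional complex period domain. Any proper analytic subset meets this submanifold in a nowhere dense set. Hence its very general point satisfies (G) and (I).
\end{example}

Suppose that $C_c$ is nodal, with $\delta$ nodes and genus $g=p-\delta$. The space $T_cB$ is the space of sections of the dualizing sheaf of $C_c$. The sections vanishing at all nodes are the holomorphic forms on $\wC_c$, so the nodes impose independent conditions. Therefore a small polydisc $U\ni c$ has coordinates $s_1,\dots,s_\delta,w_1,\dots,w_g$ in which the family is $xy=s_i$ near the $i$-th node. For $A\subset\{1,\dots,\delta\}$ put
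$$U_A=\{s_i=0,\ i\in A\}\subset U,$$
and let $\cC_A\to U_A$ be the family obtained by normalizing the nodes in $A$. In particular, (G) implies that $V_g$ has dimension $g$ and that its non-nodal part has smaller dimension.

\subsection{Areas of cycles}

All loops and cycles are assumed rectifiable. A $1$-cycle $\gamma$ in $X$ bounds a $2$-chain $D$, and its {\it area} $a(\gamma)=\int_D\omega$ is well defined in $\R/\Z$. Since $\omega$ vanishes on complex curves, $a$ induces a homomorphism $H_1(C_b;\Z)\to\R/\Z$.

We need local perturbations of this homomorphism. A {\it twist} is an open set $W\subset X$ together with a class $\eta\in H^1(W;\R)$. For $b$ in the open set $B_W=\{b:\ C_b\subset W\}$, put
$$\chi_b=(a+\eta)|_{C_b}\in H^1(C_b;\R/\Z).$$

\begin{definition}
Denote by $Q(\eta)$ the set of $b\in B_W$ such that $\chi_b$ pulls back to zero on $\wC_b$. A point $b\in Q(\eta)$ is {\it regular} if $C_b$ is nodal and, for each node, $\chi_b$ is non-zero on the {\it node loop}, that is, the image of a path in $\wC_b$ joining the two preimages of the node. For the trivial twist $W=X$, $\eta=0$, the curves $C_b$ with $b\in Q(0)$ are the {\it quantized curves}.
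\end{definition}

If $\alpha$ is a primitive of $\omega$ on an open set $W'$, then by the Stokes formula
\begin{equation}\label{e-flat}
\chi_b-[\alpha|_{C_b}]\quad\text{is the restriction of a fixed class in }H^1(W\cap W';\R/\Z).
\end{equation}
Every curve $C_c$ has arbitrarily small neighbourhoods $W_c$ that deformation retract onto it. The form $\omega$ is exact on $W_c$. Adding a closed form to a primitive, we get a primitive $\alpha_c$ whose periods on $C_c$ vanish.

The group $H_1(\wC_b)$ is generated by loops in the smooth part of $C_b$, and such loops persist in nearby curves. By \eqref{e-flat}, the value of $\chi_b$ on them varies smoothly. Hence $Q(\eta)$ is closed in $B_W$.

\begin{lemma}\label{l-der}
Let $T\subset V_g$ be a smooth locally closed subvariety over which the normalizations form a smooth family. Then $b\mapsto\chi_b|_{\wC_b}$, viewed locally as a map from $T$ to a fixed torus $(\R/\Z)^{2g}$, is an immersion. If $\dim T=g$, its differential is an anti-linear isomorphism
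$$T_bT\longrightarrow H^1(\wC_b;\R)\simeq H^1(\wC_b,\cO).$$
\end{lemma}

\begin{proof}
A vector $\xi\in T_bT$ gives a section of the normal sheaf of $\wC_b\to X$. Contracting with $\sigma$, we get a holomorphic $1$-form $\varphi_\xi$ on $\wC_b$. It depends complex linearly on $\xi$, and is non-zero if $\xi\ne0$. The derivative of the area of a loop $\gamma$ along $\xi$ is $\Ima\int_\gamma\varphi_\xi$, while $\eta(\gamma)$ is constant. The $(0,1)$-part of $\Ima\varphi_\xi$ is $\frac i2\overline\varphi_\xi$. Both statements follow.
\end{proof}

Below, ``definable'' refers to the o-minimal structure $\R_{\rm an,exp}$ \cite{DM}. We use Hardt's theorem that semialgebraic families are piecewise trivial \cite{Ha}. We also use that convergent integrals of semialgebraic functions over semialgebraic families are definable functions of the parameters \cite{CM}. A {\it ball} is a Euclidean ball in a standard affine chart of $B$.

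\begin{lemma}\label{l-fin}
There is a finite partition of $B$ into semialgebraic sets $S$ with the following properties.
\begin{enumerate}
\item[(i)] Each $S$ lies in one $V_g$. It carries continuous families of loops $\gamma_{1,b},\dots,\gamma_{2g,b}\subset C_b$, $b\in S$, of bounded length, that form a basis of $H_1(\wC_b)$.
\item[(ii)] These loops bound continuous families of $2$-chains, whose areas give a bounded definable map $a_S:S\to\R^{2g}$. The fibres of $a_S$ are finite, of uniformly bounded cardinality.
\end{enumerate}
For every twist and every ball $U\subset B_W$, the set $Q(\eta)\cap U$ is finite.
\end{lemma}

\begin{proof}
By Noetherian induction, $B$ is a finite union of subvarieties as in Lemma \ref{l-der}. Refine this partition so that, over each piece $S$, the family of triples $(X,C_b,\operatorname{Sing}C_b)$ is semialgebraically trivial. In one fibre choose semialgebraic basic loops in the smooth part of the curve, and semialgebraic chains bounded by them. Transport them by the trivialization.

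Lengths and areas are bounded in a semialgebraic family of subsets of the compact variety $X$. The form $\omega$ is real algebraic, so $a_S$ is definable. Its fibres are discrete by Lemma \ref{l-der}. By o-minimality they are finite, with a uniform bound.

Finally, $S\cap U$ has finitely many connected components. On each of them the numbers $\eta(\gamma_{j,b})$ are constant, so $Q(\eta)$ is the preimage under $a_S$ of a translate of $\Z^{2g}$. Since $a_S$ is bounded, this preimage is finite.
\end{proof}

\subsection{Line bundles that are trivial on the normalization}

Let $P\to B$ be the smooth group scheme with fibres $P_b=\Pic^0(C_b)$. It has dimension $2p$. A class $\chi\in H^1(C_b;\R/\Z)$ defines a unitary flat line bundle $\ell(\chi)\in P_b$. By the maximum principle, a unitary flat line bundle on a connected reduced projective curve is holomorphically trivial only if its holonomy is trivial.

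For $0\le h\le p$, let $K_h\subset P$ be the closure of
$$\{(b,\ell):\ b\in V_h,\ C_b\text{ is nodal},\ \ell\text{ is trivial on }\wC_b\}.$$
It has pure dimension $h+(p-h)=p$. Put $K=K_0\cup\dots\cup K_p$. Over the polydisc $U$ of Section \ref{s-curves} we have
\begin{equation}\label{e-KA}
K_h|_U=\bigcup_{|A|=p-h}K_A,\qquad K_A=\ker\big(P|_{U_A}\to\Pic^0(\cC_A/U_A)\big).
\end{equation}
The homomorphism in \eqref{e-KA} is smooth, and its kernel is a torus of rank $|A|$ over $U_A$.

\begin{lemma}\label{l-K}
If $(b,\ell)\in K$, then $\ell$ is trivial on $\wC_b$.
\end{lemma}

\begin{proof}
Approach $(b,\ell)$ along a disc whose other points lie in the set defining some $K_h$. After a base change, the normalizations extend to a family of stable maps to $X$. Pull the line bundle back to its source. It is trivial on the general fibre, so it has a non-zero section on the special fibre. The special fibre is a connected nodal curve, and the bundle has degree zero on each component. Hence this section vanishes nowhere. One of the components is birational to $C_b$, which proves the claim.
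\end{proof}

\section{Refined enumerative invariants in arbitrary genus}\label{s-inv}

\subsection{Multiplicities}

We want to intersect the section $b\mapsto\ell(\chi_b)$ of $P$ with the cycles $K_h$. We do not claim that this section is continuous at curves with complicated singularities, so we regularize it. Fix a twist and an open set $U\subset B$ with $\overline U\subset B_W$. The case $U=B$ is allowed for the trivial twist.

A {\it correction} is a family of classes
$$\theta_b=\sum_i\rho_i(b)\,[\alpha_i|_{C_b}]\in H^1(C_b;\R),\qquad b\in\overline U,$$
where $(\rho_i)$ is a finite continuous partition of unity on $\overline U$, and $\alpha_i$ is a primitive of $\omega$ on an open set containing $C_b$ for all $b\in\operatorname{supp}\rho_i$. Corrections form a convex set. Each of them defines a section
$$\nu_\theta:\overline U\to P,\qquad\nu_\theta(b)=\ell(\chi_b-\theta_b).$$
This section is continuous. Indeed, near a point of $\operatorname{supp}\rho_i$,
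$$\chi_b-\theta_b=(\chi_b-[\alpha_i])+\sum_j\rho_j(b)\,[\alpha_i-\alpha_j].$$
By \eqref{e-flat}, the first term comes from a fixed flat line bundle on an open subset of $X$, and so gives a holomorphic section of $P$. Each form $\alpha_i-\alpha_j$ is closed, and so gives a holomorphic section of the bundle of Lie algebras $H^1(C_b,\cO)$. For the same reason, a segment of corrections gives a homotopy of sections.

By a {\it family of loops} we mean loops $\gamma_b\subset C_b$ of bounded length that depend continuously on $b$ in a compact subset of $\overline U$. Integrals of smooth $1$-forms along $\gamma_b$ are then continuous in $b$.

\begin{lemma}\label{l-small}
Given finitely many families of loops and $\eps>0$, there is a correction such that $|\theta_b(\gamma_b)|<\eps$ for all loops of these families.
\end{lemma}

\begin{proof}
The periods of $\alpha_c$ on $C_c$ vanish. Hence each $c\in\overline U$ has a neighbourhood on which $|\int_{\gamma_b}\alpha_c|<\eps$ for all the given loops. Take a partition of unity subordinate to finitely many of these neighbourhoods.
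\end{proof}

Let $T\subset\overline U$ be compact and disjoint from $Q(\eta)$. By compactness there are a number $\eps>0$ and finitely many families of loops, lying in the smooth parts of the curves, such that their bases cover $T$ and every $\chi_b(\gamma_b)$ is at distance greater than $\eps$ from $0\in\R/\Z$. We call this a {\it test system} for $T$. A correction is {\it small} for the system if it satisfies the inequality of Lemma \ref{l-small}. In that case Lemma \ref{l-K} gives $\nu_\theta(T)\cap K=\emptyset$.

\begin{definition}\label{d-mu}
Suppose that $\partial U\cap Q(\eta)=\emptyset$, and let $\theta$ be small for a test system for $\partial U$. Put
$$\mu_h(\eta,U)=(-1)^h\ \nu_\theta(U)\cdot K_h\in\Z,$$
where the dot is the topological intersection number in $P$, with the complex orientations. For $c\in Q(\eta)$, put $\mu_h(\eta,c)=\mu_h(\eta,U)$, where $U\ni c$ and $\overline U\cap Q(\eta)=\{c\}$. For a quantized curve $C=C_c$ we write $\mu_h(C)=\mu_h(0,c)$.
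\end{definition}

\begin{lemma}\label{l-index}
The number $\mu_h(\eta,U)$ does not depend on the test system or on the correction. It has the following properties.
\begin{enumerate}
\item[(i)] $\mu_h(\eta,U)=\sum_{c\in Q(\eta)\cap U}\mu_h(\eta,c)$.
\item[(ii)] If $H^1(W;\R)$ is finite-dimensional, then $\mu_h(\eta+\eta',U)=\mu_h(\eta,U)$ for all sufficiently small $\eta'\in H^1(W;\R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The corrections that are small for one test system form a convex set, so they give the same number. By Lemma \ref{l-small}, some correction is small for two given systems at once.

For (i), choose disjoint neighbourhoods $U_c$ of the finitely many points of $Q(\eta)\cap U$, and use a test system for $\overline U\setminus\bigcup U_c$. This also shows that $\mu_h(\eta,c)$ is well defined. For (ii), a test system for $\eta$ remains one for $\eta+r\eta'$, $0\le r\le1$. The corresponding sections form a homotopy that avoids $K$ over $\partial U$.
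\end{proof}

\subsection{Statements}

\begin{theorem}\label{t-pos}
Under the assumptions {\rm(G)} and {\rm(I)}, the system $|L|$ contains finitely many quantized curves. If $C$ is a quantized curve of geometric genus $g$, then
$$\mu_h(C)=0\ \text{ for }h<g,\qquad\mu_g(C)\ge1,\qquad\mu_h(C)\ge0\ \text{ for }h>g.$$
If $C$ is nodal, then $\mu_g(C)=1$. If $C$ is regular, then in addition $\mu_h(C)=0$ for $h>g$.
\end{theorem}

The proof is given in Section \ref{s-pos}. It shows that any quantized curve $C$ splits, under successive small twists, into regular ones, exactly $\mu_h(C)$ of which have genus $h$. We define the {\it number of quantized curves of genus $g$} as
$$N_g(X,L,\sigma)=\sum_{C\ \text{quantized}}\mu_g(C).$$

\begin{theorem}\label{t-main}
Under the assumptions {\rm(G)} and {\rm(I)}, the number $N_g(X,L,\sigma)$ depends only on $p$, $g$ and $m$. It equals the number $N_{p,g}(m)$ given by formula \eqref{e-main}.
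\end{theorem}

The proof is given in Section \ref{s-formula}.

\begin{example}
For a double plane branched along a sextic we have $p=2$, and
$$N_{2,0}(m)=324,\qquad N_{2,1}(m)=30m+54,\qquad N_{2,2}(m)=\binom{m+3}2 .$$
Here $324$ is the number of bitangents of the sextic, and $30$ is the degree of the dual curve.
\end{example}

The form $k\sigma$ satisfies (I) for every integer $k\ge1$. Put
$$d_{p,g}=[q^p]\ \Big(\sum_{n\ge1}\frac{n^2q^n}{(1-q^n)^2}\Big)^g\prod_{n\ge1}(1-q^n)^{-24}.$$
This is the Bryan--Leung number of curves of genus $g$ in $|L|$ through $g$ general points \cite{BL}.

\begin{theorem}\label{t-level}
Fix $(X,L,\sigma)$ satisfying {\rm(G)} and {\rm(I)}, and let $1\le g\le p$. As $k\to\infty$, the number of distinct nodal curves of geometric genus $g$ in $|L|$ that are quantized for $k\sigma$ equals
$$N_{p,g}(k^2m)+O(k^{2g-2})=\frac{d_{p,g}\,m^g}{g!}\,k^{2g}+O(k^{2g-2}).$$
\end{theorem}

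The proof is given in Section \ref{s-level}.

\section{Positivity: proof of Theorem \ref{t-pos}}\label{s-pos}

Finiteness follows from Lemma \ref{l-fin} and the compactness of $B$. We prove the other statements for an arbitrary twist. Let $c\in Q(\eta)\cap V_g$. All curves near $C_c$ have genus at least $g$, and $K_h$ lies over the closure of $V_h$. Hence $\mu_h(\eta,c)=0$ for $h<g$.

\subsection{Nodal curves}

\begin{lemma}\label{l-nodal}
If $C_c$ is nodal, then $\mu_g(\eta,c)=1$. If $c$ is regular, then $\mu_h(\eta,c)=0$ for $h>g$.
\end{lemma}

\begin{proof}
Take a polydisc $U$ as in Section \ref{s-curves}, with $\overline U\cap Q(\eta)=\{c\}$.

{\bf(1)} Let $A$ be the set of all nodes. By \eqref{e-KA}, $K_g|_U=K_A$ is the preimage of the zero section under the submersion $P|_{U_A}\to\Pic^0(\cC_A/U_A)$. A section of $P$ is transverse to $P|_{U_A}$. Therefore $\nu_\theta(U)\cdot K_g$ is the intersection number, in $\Pic^0(\cC_A/U_A)$, of the zero section with the section
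$$b\mapsto\ell\big((\chi_b-\theta_b)|_{\wC_b}\big),\qquad b\in U_A.$$
The family $\cC_A$ is smooth, so $\Pic^0(\cC_A/U_A)$ is the bundle of tori $H^1(\wC_b;\R/\Z)$. Replacing $\theta$ by $r\theta$, $0\le r\le1$, thus gives a continuous homotopy, and the test system shows that it has no zeros on the boundary. For $r=0$ the only zero is $c$. By Lemma \ref{l-der} this zero is non-degenerate, with an anti-linear differential in complex dimension $g$. Its index is $(-1)^g$, so $\mu_g(\eta,c)=1$.

{\bf(2)} Let $c$ be regular. Choose the $i$-th node loop disjoint from the other nodes, and extend it to nearby curves as follows. Rescale the neck to $\{xy=s_i,\ |x|,|y|\le1\}$. Join $(1,s_i)$ to $(s_i,1)$ by a radial path in $x$, an arc of the circle $|x|=|y|$, and a radial path in $y$. On each of the two sets $\{\pm\Ima s_i\ge0\}\subset\overline U$ this gives a family of loops $\gamma_{i,b}$.

After shrinking $U$, the values $\chi_b(\gamma_{i,b})$ stay away from zero. By Lemma \ref{l-small}, we can choose the correction in Definition \ref{d-mu} so that $(\chi_b-\theta_b)(\gamma_{i,b})\ne0$ for all $i$ and all $b\in\overline U$.

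Suppose that $\nu_\theta(b)\in K_A$, where $A$ omits some node $i$. The flat bundle $\ell(\chi_b-\theta_b)$ is then trivial on the fibre of $\cC_A$ over $b$, so it has trivial holonomy there. But $\gamma_{i,b}$ lifts to this fibre, a contradiction. By \eqref{e-KA}, $\nu_\theta(U)$ is disjoint from $K_h$ for $h>g$.
\end{proof}

\subsection{Arbitrary singularities}\label{s-split}

We prove that $\mu_h(\eta,c)\ge0$ for all $h$ by descending induction on $g$, simultaneously for all twists.

Replace $W$ by a neighbourhood $W_c$ that retracts onto $C_c$. Choose loops in the smooth part of $C_c$ that form a basis of $H_1(\wC_c)$. Take a ball $U\ni c$ so small that $\overline U\subset B_W$, $\overline U\cap Q(\eta)=\{c\}$, all curves over $\overline U$ have genus at least $g$, and the chosen loops extend to smooth families $\gamma_{1,b},\dots,\gamma_{2g,b}$ in the smooth parts of these curves. Their intersection matrix is constant and unimodular. Hence they form a basis of $H_1(\wC_b)$ for each $b\in V_g\cap U$.

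Evaluation on these loops gives a smooth map $f:U\to(\R/\Z)^{2g}$, $f(b)=(\chi_b(\gamma_{j,b}))_j$, and a linear map $e:H^1(W;\R)\to\R^{2g}$. The map $e$ is surjective, because $H_1(\wC_c)$ injects into $H_1(C_c)=H_1(W)$. For $b\in V_g\cap U$ we have
\begin{equation}\label{e-twist}
b\in Q(\eta+\eta')\quad\Longleftrightarrow\quad f(b)+e(\eta')=0 .
\end{equation}
For small $\eta'$, Lemma \ref{l-index} gives
\begin{equation}\label{e-split}
\mu_h(\eta,c)=\sum_{b\in Q(\eta+\eta')\cap U}\mu_h(\eta+\eta',b).
\end{equation}
The terms with $C_b$ of genus greater than $g$ are non-negative by induction. For $g=p$ there are no such terms.

\smallskip
{\bf(1)} Suppose that $C_c$ is nodal. The loops $\gamma_{j,c}$ and the node loops form a basis of $H_1(W)$. So there is an arbitrarily small $\eta'$ such that $e(\eta')=0$ and $\chi_c+\eta'$ is non-zero on every node loop. By \eqref{e-twist}, the only term of genus $g$ in \eqref{e-split} is $c$ itself, which is now regular. It is non-negative by Lemma \ref{l-nodal}.

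\smallskip
{\bf(2)} Suppose that $C_c$ is not nodal, so that $g\ge1$ by (G). The non-nodal part of $V_g\cap U$ has real dimension less than $2g$, and its image under $f$ has measure zero. Choose a small $\eta'$ with $-e(\eta')$ outside this image. All terms of genus $g$ in \eqref{e-split} are then nodal, and they are non-negative by (1). This completes the induction.

\smallskip
{\bf(3)} It remains to show that $\mu_g(\eta,c)\ge1$. By (G), there is $b\in V_g$ arbitrarily close to $c$ with $C_b$ nodal. Since $f(c)=0$, there is a small $\eta'$ with $f(b)+e(\eta')=0$. For $h=g$, the point $b$ contributes $1$ to \eqref{e-split}, and all other terms are non-negative. \qed

\section{The product formula: proof of Theorem \ref{t-main}}\label{s-formula}

Take the trivial twist and any correction on $B$, and let $\nu:B\to P$ be the resulting section. By Lemma \ref{l-index},
\begin{equation}\label{e-global}
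N_h(X,L,\sigma)=(-1)^h\int_B\nu^*[K_h].
\end{equation}

\subsection{The Fourier--Mukai transform of differential forms}

Let $\pi:\cM\to B$ be the relative compactified Jacobian of degree zero. It is the moduli space of stable sheaves on $X$ with Mukai vector $v=(0,L,1-p)$. It is a smooth projective holomorphic symplectic variety, deformation equivalent to the Hilbert scheme $X^{[p]}$. The map $\pi$ is a flat Lagrangian fibration with integral fibres, and $P$ acts on $\cM$ by tensor product \cite{Mu,Be,Yo}.

On $P\times_B\cM$ there is a Poincar\'e line bundle $\cP$. If $\ell=\cO(\sum n_ix_i)$, where the $x_i$ are smooth points, then the fibre of $\cP$ at $(\ell,F)$ is $\bigotimes F|_{x_i}^{\otimes n_i}$. For a coherent sheaf $\cE$ on $\cM$ put
$$\Phi(\cE)=R\pr_{1*}(\cP\otimes\pr_2^*\cE).$$
We use the following theorem of Arinkin \cite[Theorem A, in its version for families]{Ar}. For any family of integral curves of arithmetic genus $h$ with planar singularities, $R\pr_{1*}\cP$ is a line bundle on the zero section, placed in cohomological degree $h$.

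Call $\cE$ {\it good} if the support of $\Phi(\cE)$ has dimension at most $p$. In this case let $\cyc(\cE)$ be the alternating sum of the $p$-dimensional cycles of the cohomology sheaves of $\Phi(\cE)$. If two terms of a short exact sequence are good, then so is the third, and $\cyc$ is additive. These notions are local on $B$, also in the analytic topology.

The next lemma adapts \cite[Section 2]{Ar}; compare also \cite{MSY}.

\begin{lemma}\label{l-supp}
The sheaves $\Omega^k_\cM$ are good. Over the non-nodal curves, the support of $\Phi(\Omega^k_\cM)$ has dimension less than $p$.
\end{lemma}

\begin{proof}
Let $(b,\ell)$ lie in the support. By base change, the space $H=H^j(\cM_b,\cP_\ell\otimes\Omega^k_\cM)$ is non-zero for some $j$.

Let $G$ be the group of sections of $P$ over the first infinitesimal neighbourhood of $b$. It is an extension of $P_b$ by a vector group. It acts on the first infinitesimal neighbourhood of $\cM_b$, so the bundle $\Omega^k_\cM|_{\cM_b}$ is $G$-equivariant. By the formula for the fibres of $\cP$, the pull-back of $\cP_\ell$ under the action $G\times\cM_b\to\cM_b$ is $\cP_\ell^G\boxtimes\cP_\ell$. Here $\cP_\ell^G$ is the pull-back of $\cP_\ell$ under $G\to P_b\subset\cM_b$.

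Pushing forward to $G$ gives $H\otimes\cO_G\simeq H\otimes\cP^G_\ell$. Taking determinants, we see that the $r$-th power of $\cP^G_\ell$ is trivial, where $r=\dim H$. Since $G\to P_b$ is an affine bundle, $\cP_\ell^{\otimes r}$ is trivial on $P_b$. Pulling back by an Abel--Jacobi map shows that $\ell^{\otimes r}$ is algebraically trivial on the smooth part of $C_b$.

Thus the pull-back of $\ell$ to $\wC_b$ belongs to a countable set. For $b\in V_g$, the fibre of the support over $b$ therefore has dimension at most $p-g$. The lemma now follows from the dimension statements of Section \ref{s-curves}.
\end{proof}

\begin{lemma}\label{l-cycle}
With $t=y-2+y^{-1}$, one has
$$\sum_k(-y)^k\cyc(\Omega^k_\cM)=y^p\sum_{h=0}^p(-t)^h[K_h].$$
\end{lemma}

\begin{proof}
By Lemma \ref{l-supp}, it suffices to check this over a polydisc $U$ around a nodal curve. We use the notation of Section \ref{s-curves}.

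\smallskip
{\bf(1)} We recall the local structure of $\cM$ \cite{OS,CKV}. Put $D_i=\pi^{-1}\{s_i=0\}$ and $D=\bigcup D_i$. Let $Z_i\subset D_i$ be the locus of sheaves that are not locally free at the $i$-th node. At a point lying on $Z_i$ exactly for $i\in A$, there are local coordinates that include $u_i,v_i$ for $i\in A$, the functions $s_j$ for $j\notin A$, and the $w_j$, such that
$$s_i=u_iv_i,\qquad Z_i=\{u_i=v_i=0\}\qquad(i\in A).$$
The two branches of $D_i$ along $Z_i$ are labelled by the two branches of the node.

The intersection $Z_A=\bigcap_{i\in A}Z_i$ consists of the direct images of sheaves on the fibres of $\cC_A$. So it is isomorphic to the compactified Jacobian of $\cC_A/U_A$. The restriction of $\cP$ to $P\times_BZ_A$ is the pull-back of the Poincar\'e bundle of that family, up to a line bundle from $P$. Arinkin's theorem and flat base change show that $\cO_{Z_A}$ is good, and
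\begin{equation}\label{e-ZA}
\cyc(\cO_{Z_A})=(-1)^{p-|A|}[K_A].
\end{equation}

{\bf(2)} For each $i$, filter $\Omega^k_\cM$ by subsheaves $\Omega^k_\cM\supset F^1_i\supset F^2_i$. Here $F_i^1$ consists of the forms that pull back to zero on $Z_i$, and $F_i^2$ of the forms that pull back to zero on the normalization of $D_i$. In the above coordinates, these filtrations involve disjoint sets of variables for different $i$. Together they give a filtration whose graded pieces $\cE^k_{I,J}$ are indexed by pairs of disjoint subsets $I,J\subset\{1,\dots,\delta\}$. One takes $\Omega^k_\cM/F^1_i$ for $i\in I$, takes $F_i^1/F_i^2$ for $i\in J$, and takes $F_i^2$ for the other $i$.

Let $n:Y\to\cM$ be the normalization of $Z_I\cap\bigcap_{j\in J}D_j$. It is smooth, of dimension $2p-2|I|-|J|$. Let $\partial Y$ be the preimage of the union of the $Z_j$, $j\in J$, and the $D_i$, $i\notin I\cup J$. This is a normal crossing divisor, and
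$$\cE^k_{I,J}=n_*\big(\Omega^k_Y(\log\partial Y)(-\partial Y)\big).$$
Indeed, $\Omega^k_Y(\log\partial Y)(-\partial Y)$ is the sheaf of forms that pull back to zero on every branch of $\partial Y$. The equality is immediate for a single factor $s=uv$, and for a single factor where $s$ is a coordinate. The general case is the product of these.

\smallskip
{\bf(3)} Let $k=0$. Then $F_i^2=s_i\cO_\cM\simeq\cO_\cM$. For $j\in J$, put $J'=J\setminus\{j\}$. There are exact sequences
$$0\to\cE^0_{I,J'}\xrightarrow{\ s_j\ }\cE^0_{I,J'}\to\cE'\to0,\qquad
0\to\cE^0_{I,J}\to\cE'\to\cE^0_{I\cup\{j\},J'}\to0 ,$$
the first of which defines $\cE'$. Since $\cE^0_{I,\emptyset}\simeq\cO_{Z_I}$, induction on $|J|$ shows that $\cE^0_{I,J}$ is good, and
\begin{equation}\label{e-E0}
\cyc(\cE^0_{I,J})=(-1)^{|J|}\cyc(\cO_{Z_{I\cup J}}).
\end{equation}

{\bf(4)} We claim that $\cE^k_{I,J}$ is good, and that
\begin{equation}\label{e-Ek}
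\cyc(\cE^k_{I,J})=\binom{\dim Y}{k}\cyc(\cE^0_{I,J}).
\end{equation}
By (1), the logarithmic tangent bundle $T_\cM(-\log D)$ surjects onto the pull-back of the logarithmic tangent bundle of $U$, which is trivial. The kernel is a vector bundle of rank $p$. Since $\pi$ is Lagrangian, the Hamiltonian vector fields of the $p$ coordinates of $U$ are sections of this kernel. They form a basis wherever $\pi$ is a submersion, that is, outside $\bigcup Z_i$. This set has codimension two, so they form a basis everywhere. Hence $\Omega^1_\cM(\log D)$ is an extension of trivial bundles.

The residues along the labelled branches of $D$ that contain $Y$ give an exact sequence
$$0\to\Omega^1_Y(\log\partial Y)\to n^*\Omega^1_\cM(\log D)\to\cO_Y^{\,2|I|+|J|}\to0 .$$
Say that a vector bundle $E$ of rank $r$ on $Y$ has property $(*)$ if, for all $k$, the sheaf $n_*(\Lambda^kE(-\partial Y))$ is good and has cycle $\binom rk\cyc(\cE^0_{I,J})$. An extension of trivial bundles has $(*)$, by additivity. If $0\to E'\to E\to\cO_Y\to0$ is exact and $E$ has $(*)$, then so does $E'$. This follows by induction on $k$ from the sequences
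$$0\to\Lambda^kE'\to\Lambda^kE\to\Lambda^{k-1}E'\to0 .$$
Therefore $\Omega^1_Y(\log\partial Y)$ has $(*)$, which is the claim.

\smallskip
{\bf(5)} Combine \eqref{e-ZA}, \eqref{e-E0} and \eqref{e-Ek}, and group the terms by $A=I\cup J$:
\begin{align*}
\sum_k(-y)^k\cyc(\Omega^k_\cM)&=\sum_A(-1)^{p-|A|}(1-y)^{2p-2|A|}\sum_{J\subset A}(y-1)^{|J|}\,[K_A]\\
&=\sum_A(-1)^{p-|A|}(1-y)^{2p-2|A|}\,y^{|A|}\,[K_A].
\end{align*}
Since $t=(1-y)^2/y$, the lemma follows from \eqref{e-KA}.
\end{proof}

\subsection{The Riemann--Roch computation}

The section $\nu$ gives a continuous map $\widetilde\nu:\cM\to P\times_B\cM$, $F\mapsto(\nu(\pi(F)),F)$. Put $\lambda=\widetilde\nu^*c_1(\cP)\in H^2(\cM;\Q)$.

\begin{lemma}\label{l-RR}
With $t=y-2+y^{-1}$, one has
$$\sum_hN_h(X,L,\sigma)\,t^h=y^{-p}\sum_k(-y)^k\int_\cM e^\lambda\,\ch(\Omega^k_\cM)\,\td(\cM).$$
\end{lemma}

\begin{proof}
The projection $\pr_1:P\times_B\cM\to P$ is a projective morphism of smooth varieties. It is the base change of $\pi$ along the submersion $P\to B$. The Grothendieck--Riemann--Roch theorem gives
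$$\ch\Phi(\Omega^k_\cM)\cdot\td(B)=\pr_{1*}\Big(e^{c_1(\cP)}\,\pr_2^*\big(\ch(\Omega^k_\cM)\td(\cM)\big)\Big)$$
in $H^*(P;\Q)$, where $\td(B)$ is pulled back to $P$. The support of $\Phi(\Omega^k_\cM)$ has codimension at least $p$. Hence the left-hand side vanishes in degrees less than $2p$, and in degree $2p$ it is the class of $\cyc(\Omega^k_\cM)$.

Replace $\nu$ by a homotopic smooth section. Any smooth section is transverse to $\pr_1$, and the fibre product is $\cM$, mapped by $\widetilde\nu$. So $\nu^*\pr_{1*}=\pi_*\widetilde\nu^*$, and integration over $B$ gives
$$\int_B\nu^*[\cyc(\Omega^k_\cM)]=\int_\cM e^\lambda\,\ch(\Omega^k_\cM)\,\td(\cM).$$
Now apply Lemma \ref{l-cycle} and formula \eqref{e-global}.
\end{proof}

\begin{lemma}\label{l-BB}
The Beauville--Bogomolov square of $\lambda$ equals $2m$.
\end{lemma}

\begin{proof}
The Mukai homomorphism $\vartheta:v^\perp\to H^2(\cM)$, defined by the Chern character of a quasi-universal sheaf, is an isometry \cite{Yo}. The vectors $(0,[\omega],0)$ and $(0,0,1)$ lie in $v^\perp$, and $\vartheta(0,0,1)$ spans $\pi^*H^2(B;\Q)$. Every vector $(0,\pm[\omega],r)$ has square $2m$. So it suffices to show that
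\begin{equation}\label{e-lambda}
\lambda\equiv\pm\vartheta(0,[\omega],0)\pmod{\pi^*H^2(B;\Q)}.
\end{equation}

Let $B^\circ\subset B$ be the locus of smooth curves. The kernel of the restriction of $H^2(\cM;\Q)$ to $\pi^{-1}(B^\circ)$ is spanned by the divisorial components of the complement. Since $\pi$ is flat with integral fibres, these are preimages of divisors in $B$. Thus it is enough to prove \eqref{e-lambda} over $B^\circ$.

Over $B^\circ$ we can contract the correction to zero, so $\nu$ is homotopic to $b\mapsto\ell(\chi_b)$. By (I), the surface $X$ carries a smooth Hermitian line bundle with connection whose holonomy is $\exp(2\pi i\,a)$. Its Chern class is $\pm[\omega]$. Its restrictions to the curves $C_b$ are, up to dualizing, the bundles $\ell(\chi_b)$.

Let $f$ be the projection from the universal curve, and let $\cL$ and $\cF$ be the universal line bundles of the two factors of $P\times_B\cM$. Their rational Chern classes are defined up to classes from the base of $f$. This ambiguity is harmless, since both have degree zero on the fibres. For families of smooth curves, Riemann--Roch gives $c_1(\cP)=\pm f_*(c_1(\cL)c_1(\cF))$. Hence
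$$\lambda=\pm f_*\big([\omega]\,c_1(\cF)\big)\quad\text{over }B^\circ .$$

Let $\iota$ be the embedding of the universal curve into $X\times\cM$. Then $\vartheta(0,[\omega],0)$ is, up to sign, the push-forward of $[\omega]\ch_2(\iota_*\cF)$ to $\cM$. We have $\ch_2(\iota_*\cF)=\iota_*\big(c_1(\cF)-\frac12c_1(\mathcal N)\big)$, where $\mathcal N$ is the normal bundle of $\iota$. This bundle is pulled back from the universal curve over $B$, so the second term contributes a class from $B$. This proves \eqref{e-lambda}.
\end{proof}

We can now finish the proof. On an irreducible holomorphic symplectic manifold, the integral of $e^\lambda$ times a fixed polynomial in the Chern classes depends only on the deformation type and on the Beauville--Bogomolov square of $\lambda\in H^2(\,\cdot\,;\Q)$ \cite[Section 1.11]{Hu}. Take a K3 surface $X'$ with a line bundle $H$ of square $2m$. The induced line bundle $H_p$ on $X'^{[p]}$ also has square $2m$. By Lemmas \ref{l-RR} and \ref{l-BB},
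$$\sum_hN_h(X,L,\sigma)\,t^h=y^{-p}\sum_k(-y)^k\chi\big(X'^{[p]},\Omega^k\otimes H_p\big).$$
By \cite[Corollary 1.2]{Go}, the right-hand side is the coefficient of $q^p$ in
$$\prod_{n\ge1}\left(\frac{(1-q^n)^2}{(1-yq^n)(1-y^{-1}q^n)}\right)^{mn^2}\frac1{(1-q^n)^{20}(1-yq^n)^2(1-y^{-1}q^n)^2}\ .$$
Since $(1-yq^n)(1-y^{-1}q^n)=(1-q^n)^2-tq^n$, this is the product in \eqref{e-main}. \qed

\section{Large multiples of the form: proof of Theorem \ref{t-level}}\label{s-level}

Fix the sets $S$ and the maps $a_S$ of Lemma \ref{l-fin} for the form $\sigma$. For the form $k\sigma$, the area maps are $ka_S$.

\begin{lemma}\label{l-bound}
The multiplicities $\mu_h(\eta,c)$ for the form $k\sigma$ are bounded by a constant independent of $k$, $\eta$ and $c$.
\end{lemma}

\begin{proof}
First, for the loops of Lemma \ref{l-fin},
\begin{equation}\label{e-lim}
\int_{\gamma_{j,b}}\alpha_c\longrightarrow0\qquad\text{as }b\to c,\ b\in S .
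\end{equation}
Indeed, these loops have bounded length. So any sequence of them has a subsequence converging to a Lipschitz loop in $C_c$, and the integrals converge as well. On $C_c$ we have $\alpha_c=d\psi$, where $\psi$ is continuous, and smooth off the singular points. The integral over the limit loop is the sum of the increments of $\psi$ over the excursions of the loop into the smooth part. Only finitely many excursions join distinct singular points, so this sum telescopes to zero.

Let $U$ be a small ball around $c$. The number of connected components of $S\cap U$ is bounded independently of $U$, because balls form a semialgebraic family. On each component, the $j$-th coordinate of $a_S$ differs from $\int_{\gamma_{j,b}}\alpha_c$ by a constant. By \eqref{e-lim}, for given $k$ and $c$ we can take $U$ so small that every coordinate of $ka_S$ varies by less than $1$ on every component. For any twist, the points of $Q(\eta+\eta')$ in one component then lie in a single fibre of $a_S$. Hence
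$$\#\big(Q(\eta+\eta')\cap U\big)\le R,$$
with a constant $R$ depending only on $(X,L,\sigma)$.

Run the induction of Section \ref{s-split} with such balls. Suppose that $\beta_{g+1}$ bounds the multiplicities at curves of genus greater than $g$, where $\beta_{p+1}=0$. Step (1) bounds the multiplicities at nodal curves of genus $g$ by $1+R\beta_{g+1}$. Step (2) shows that we can take $\beta_g=R(1+R\beta_{g+1})$.
\end{proof}

Let $\Sigma\subset B$ consist of the curves of genus less than $g$ and the non-nodal curves of genus $g$. It has real dimension at most $2g-2$. A point $b\in S$ is quantized for $k\sigma$ exactly when all coordinates of $a_S(b)$ lie in $k^{-1}\Z$.

The set $a_S(S\cap\Sigma)$ is bounded and definable, of dimension at most $2g-2$. It is a finite union of cells, each of which projects injectively to a coordinate subspace of dimension at most $2g-2$. So it contains $O(k^{2g-2})$ points with coordinates in $k^{-1}\Z$. The fibres of $a_S$ have bounded cardinality, so $\Sigma$ contains $O(k^{2g-2})$ quantized curves.

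By Lemma \ref{l-bound}, these curves contribute $O(k^{2g-2})$ to $N_g(X,L,k\sigma)=N_{p,g}(k^2m)$. By Theorem \ref{t-pos}, the rest of this number is exactly the number of nodal quantized curves of genus $g$. Finally, formula \eqref{e-main} shows that $N_{p,g}(m)$ is a polynomial of degree $g$ in $m$, with leading coefficient $d_{p,g}/g!$. \qed

\end{document}
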